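\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, left=2.5cm, right=2.5cm, top=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{fol}[defi]{Corollary}

\title{The Commuting Operator for Spin-Weighted Slepian Functions and Its Derivation from Homogeneous Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents
\vspace*{1cm}

\textbf{Abstract}

We give a short proof of the theorem of Michel, Plattner, and Seibert that, for every spin weight, the concentration operator of a spherical cap commutes with an explicit second-order differential operator. Bandlimited spin-weighted functions are homogeneous polynomials on $\mathbb C^2=\mathbb R^4$. On these polynomials, the differential operator is, up to an additive constant, $\frac14\nabla\cdot(q\nabla)$ for a quadratic form $q$. It preserves the bandlimit because $q$ restores the two degrees that the derivatives remove. One integration by parts then gives the theorem. The proof uses no recursion relation, Christoffel--Darboux formula, or eigenvalue equation, and it treats all orders at once.

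\section{Introduction}

A nonzero bandlimited signal always has some of its energy outside a given interval. The signals which lose the least are eigenfunctions of an integral operator, and Slepian and Pollak \cite{SP} obtained them from a differential operator that commutes with it. For scalar functions on a spherical cap, such an operator is due to Gr\"unbaum, Longhi, and Perlstadt \cite{GLP} (see also \cite{SDW}), and for vector fields to Jahn and Bokor \cite{JB}. Michel, Plattner, and Seibert \cite[Theorem 3.8]{MPS} extended these results to all spin weights, and thereby to all tensor ranks. Their proof combines the eigenvalue equation of the spin-weighted spherical harmonics with a recursion relation, a Christoffel--Darboux formula, and a spin-weighted Green identity.

The shortest route known to us goes back to Perline \cite{Perline} and was developed in \cite{GVZ,GPZ} (see also \cite{Walter}, and \cite{CG} for a recent application). One shows that the differential operator is symmetric, both on the whole domain and on the region, and that it preserves the bandlimited functions. Symmetry is an integration by parts, so the substance lies in the second property. It is obtained from two facts about the basis functions: an eigenvalue equation and a three-term recursion. The operator is written as an anticommutator, its component from degree $n$ to degree $n+1$ is computed, and this component is seen to cancel at the bandlimit. The method applies to the present problem because the harmonics of each fixed order are weighted Jacobi polynomials, for which the commuting operator was found by Gr\"unbaum \cite{G83}.

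We keep this division into symmetry and invariance, but we obtain the invariance without either of the two facts. In spinor variables, the operator takes the form $\frac14\nabla\cdot(q\nabla)$ plus a constant. This expression preserves the degree of every homogeneous polynomial, so no component of higher degree arises and nothing has to cancel. It contains neither the spin weight nor the bandlimit, both of which enter only through a change of coordinates.

The description of spin-weighted functions by spinor polynomials, or as functions on the three-sphere, is classical \cite{NP,Goldberg,PR,Boyle}, and we prove the part that we need. Operators in divergence form with a quadratic coefficient are also familiar from the Euclidean concentration problem, see Faou and Le H\'enaff \cite{FL} for domains bounded by quadrics. Our contribution is identity \eqref{key} and the resulting proof, which to our knowledge have not appeared before.

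\section{Preliminaries}

We first fix the notation, which is that of \cite{MPS}, and then describe the bandlimited functions as polynomials.

\subsection{Spin-Weighted Spherical Harmonics}

The unit sphere $\Omega\subset\mathbb R^3$ has the coordinates $\xi=(\sqrt{1-t^2}\cos\varphi,\sqrt{1-t^2}\sin\varphi,t)$ and the surface element $\mathrm d\omega=\mathrm dt\,\mathrm d\varphi$. Removing the poles $t=\pm1$ leaves the set $\Omega_0$. For measurable $\Gamma\subset\Omega$, we write $\langle u,v\rangle_\Gamma:=\int_\Gamma u\overline v\,\mathrm d\omega$. The usual orthonormal spherical harmonic $Y_{n,j}$ is a polynomial of degree $n$ in $\xi$ and has the form $H(t)e^{ij\varphi}$.

\begin{defi}
For $M\in\frac12\mathbb Z$, let
\[
\eth_M:=\sqrt{1-t^2}\,\partial_t+\frac{Mt-i\partial_\varphi}{\sqrt{1-t^2}},\qquad
\overline\eth_M:=\sqrt{1-t^2}\,\partial_t-\frac{Mt-i\partial_\varphi}{\sqrt{1-t^2}}.
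\]
For integers $N,n,j$ with $|N|,|j|\le n$, the spin-weighted spherical harmonics are the functions on $\Omega_0$ given by
\[
{}_NY_{n,j}:=\sqrt{\frac{(n-|N|)!}{(n+|N|)!}}\cdot
\begin{cases}
\eth_{N-1}\cdots\eth_1\eth_0\,Y_{n,j},& N\ge0,\\
(-1)^N\,\overline\eth_{N+1}\cdots\overline\eth_{-1}\overline\eth_0\,Y_{n,j},& N<0.
\end{cases}
\]
For an integer bandlimit $L\ge|N|$, we set $V_L^N:=\operatorname{span}\{{}_NY_{n,j}\mid |N|\le n\le L,\ |j|\le n\}$.
\end{defi}

The only property of these functions that we take from the literature is their classical orthonormality \cite{NP,Goldberg}:
\begin{equation}\label{orth}
\langle{}_NY_{n,j},{}_NY_{n',j'}\rangle_\Omega=\delta_{n,n'}\delta_{j,j'}.
\end{equation}

\subsection{Bandlimited Functions as Polynomials}

\begin{defi}
A polynomial $P(z)$ in $z_1,z_2,\overline z_1,\overline z_2$ has bidegree $(k,l)$ if it is homogeneous of degree $k$ in $z_1,z_2$ and of degree $l$ in $\overline z_1,\overline z_2$. We evaluate such polynomials at
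\[
o=(o_1,o_2):=\left(e^{-i\varphi/2}\sqrt{\tfrac{1+t}2},\ e^{i\varphi/2}\sqrt{\tfrac{1-t}2}\right),\qquad t\in(-1,1),\ \varphi\in\mathbb R.
\]
\end{defi}

\begin{lemma}\label{poly}
The space $V_L^N$ consists exactly of the functions $P(o)$ with $P$ of bidegree $(L+N,L-N)$.
\end{lemma}

\begin{proof}
Let $W^N$ be the space of these functions $P(o)$. For $n\le L$, the harmonic $Y_{n,j}$ is a linear combination of products of $L$ factors taken from
\[
1=|o_1|^2+|o_2|^2,\qquad \xi_3=|o_1|^2-|o_2|^2,\qquad \xi_1+i\xi_2=2\overline o_1o_2,\qquad \xi_1-i\xi_2=2o_1\overline o_2,
\]
so it lies in $W^0$. The definition of $\eth$ gives $\eth_{M+M'}(FG)=(\eth_MF)G+F\,\eth_{M'}G$ and
\[
\eth_{1/2}\,o_1=\eth_{1/2}\,o_2=0,\qquad \eth_{-1/2}\,\overline o_1=o_2,\qquad \eth_{-1/2}\,\overline o_2=-o_1.
\]
Hence $\eth_MW^M\subset W^{M+1}$ for $M=0,\dots,L-1$. Since $\overline\eth_{-M}\overline F=\overline{\eth_MF}$, we also have $\overline\eth_{-M}W^{-M}\subset W^{-M-1}$. Thus $V_L^N\subset W^N$. The spaces are equal because, by \eqref{orth} and a count of monomials,
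\[
\dim V_L^N=(L+1)^2-N^2=(L+N+1)(L-N+1)\ge\dim W^N.\qedhere
\]
\end{proof}

\section{Spin-Weighted Slepian Functions}

Throughout this section, $N\in\mathbb Z$ and $L\ge|N|$ are fixed. Section~\ref{general} recalls the concentration operator, Section~\ref{cap} proves the commutation theorem, and Section~\ref{compu} deduces the tridiagonal eigenvalue problem used in computations.

\subsection{Concentration Operator for General Regions}\label{general}

For a measurable region $\Gamma\subset\Omega$, the kernel and the concentration operator are
\[
\mathcal K^N(\xi,\eta):=\sum_{n=|N|}^L\sum_{j=-n}^n\overline{{}_NY_{n,j}(\xi)}\;{}_NY_{n,j}(\eta),\qquad
\mathcal S_\Gamma u(\xi):=\int_\Gamma\overline{\mathcal K^N(\xi,\eta)}\,u(\eta)\,\mathrm d\omega(\eta).
\]
By \eqref{orth}, every $u\in\mathrm L^2(\Omega)$ satisfies
\begin{equation}\label{proj}
\mathcal S_\Gamma u\in V_L^N\qquad\text{and}\qquad\langle\mathcal S_\Gamma u,v\rangle_\Omega=\langle u,v\rangle_\Gamma\quad\text{for all }v\in V_L^N.
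\end{equation}
The Slepian functions of $\Gamma$ are the eigenfunctions of $\mathcal S_\Gamma$ in $V_L^N$.

\subsection{Commuting Operator for Spherical Caps}\label{cap}

Let $-1\le b<1$ and let $R:=\{\xi\in\Omega\mid t\ge b\}$ be a polar cap. The operator of \cite{MPS} is
\[
\mathcal I^N:=(b-t)\Delta^{\ast,N}+(t^2-1)\partial_t-L(L+2)t,\qquad
\Delta^{\ast,N}:=\partial_t\left((1-t^2)\partial_t\right)+\frac{\partial_\varphi^2+2iNt\partial_\varphi-N^2}{1-t^2}.
\]
Collecting the derivatives in $t$, we can write it as
\begin{equation}\label{div}
\mathcal I^N=\partial_t\left((b-t)(1-t^2)\partial_t\right)+\frac{b-t}{1-t^2}\left(\partial_\varphi^2+2iNt\partial_\varphi-N^2\right)-L(L+2)t.
\end{equation}

We call $u\in\mathrm C^{(2)}(\Omega_0)$ \emph{admissible} if $u$, $\sqrt{1-t^2}\,\partial_tu$, and $\mathcal I^Nu$ are bounded. In \cite{MPS}, the theorem is stated for a class $\mathrm X^2(\Omega_0)$ of twice continuously differentiable functions $u=H(t)e^{ij\varphi}$ for which, in particular, $u$, $\sqrt{1-t^2}\,\partial_tu$, and $\Delta^{\ast,N}u$ are bounded. All such functions are admissible, so the following statement contains \cite[Theorems 3.8 and 3.10]{MPS}.

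\begin{theorem}\label{commute}
Let $\Gamma=R$ or $\Gamma=\Omega$. For every admissible $u$ and every $\xi\in\Omega_0$,
\begin{align*}
\int_\Gamma\overline{\mathcal K^N(\xi,\eta)}\left[\mathcal I^N_\eta u(\eta)\right]\mathrm d\omega(\eta)
&=\int_\Gamma\left[\mathcal I^N_\xi\overline{\mathcal K^N(\xi,\eta)}\right]u(\eta)\,\mathrm d\omega(\eta)\\
&=\mathcal I^N_\xi\int_\Gamma\overline{\mathcal K^N(\xi,\eta)}\,u(\eta)\,\mathrm d\omega(\eta).
\end{align*}
\end{theorem}

The proof rests on two properties of $\mathcal I^N$.

\begin{lemma}\label{two}
\leavevmode
\begin{enumerate}
\item $\mathcal I^N$ maps $V_L^N$ into itself, and all elements of $V_L^N$ are admissible.
\item $\langle\mathcal I^Nu,v\rangle_\Gamma=\langle u,\mathcal I^Nv\rangle_\Gamma$ for all admissible $u,v$, both for $\Gamma=R$ and for $\Gamma=\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{commute}]
The last two expressions agree because $\mathcal K^N$ is a finite sum of products. By \eqref{proj} and Lemma~\ref{two}, the functions $\mathcal S_\Gamma\mathcal I^Nu$ and $\mathcal I^N\mathcal S_\Gamma u$ lie in $V_L^N$. They are equal because, for all $v\in V_L^N$,
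\[
\langle\mathcal S_\Gamma\mathcal I^Nu,v\rangle_\Omega
=\langle\mathcal I^Nu,v\rangle_\Gamma
=\langle u,\mathcal I^Nv\rangle_\Gamma
=\langle\mathcal S_\Gamma u,\mathcal I^Nv\rangle_\Omega
=\langle\mathcal I^N\mathcal S_\Gamma u,v\rangle_\Omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{two}]
\leavevmode
\begin{enumerate}
\item On $\mathbb C^2=\mathbb R^4$, let $q(z):=(b-1)|z_1|^2+(b+1)|z_2|^2$ and
\[
\mathcal D:=\frac14\,\nabla\cdot(q\nabla)=\frac12\sum_{k=1}^2\left(\partial_{z_k}\,q\,\partial_{\overline z_k}+\partial_{\overline z_k}\,q\,\partial_{z_k}\right).
\]
Since $q$ has bidegree $(1,1)$, the operator $\mathcal D$ preserves bidegrees.

We write $\mathcal D$ in the polar coordinates $z=re^{i\psi/2}o(t,\varphi)$. Here $|z_{1,2}|=r\sqrt{(1\pm t)/2}$ and $\arg z_{1,2}=(\psi\mp\varphi)/2$. Therefore $q=r^2(b-t)$, and the Euclidean metric is
\[
g=\mathrm dr^2+\frac{r^2}4\left(\frac{\mathrm dt^2}{1-t^2}+\mathrm d\varphi^2-2t\,\mathrm d\varphi\,\mathrm d\psi+\mathrm d\psi^2\right),\qquad\sqrt{\det g}=\frac{r^3}8.
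\]
The coordinate formula $\nabla\cdot(q\nabla)=r^{-3}\sum_{\mu,\nu}\partial_\mu\left(r^3q\,g^{\mu\nu}\partial_\nu\right)$ then reads
\[
\mathcal D=\partial_t\left((b-t)(1-t^2)\partial_t\right)+\frac{b-t}{1-t^2}\left(\partial_\varphi^2+2t\,\partial_\psi\partial_\varphi+\partial_\psi^2\right)+\frac{b-t}{4r^3}\,\partial_r\left(r^5\partial_r\right).
\]
If $P$ has bidegree $(L+N,L-N)$, then $P(z)=r^{2L}e^{iN\psi}P(o)$. Thus $\partial_\psi$ acts as $iN$ and the last term acts as $L(L+2)(b-t)$. Setting $r=1$, $\psi=0$ and comparing with \eqref{div}, we find
\begin{equation}\label{key}
\boxed{\ \mathcal I^N\bigl[P(o)\bigr]=(\mathcal DP)(o)-bL(L+2)\,P(o).\ }
\end{equation}
By Lemma~\ref{poly}, this proves $\mathcal I^NV_L^N\subset V_L^N$.

With $t=\cos\vartheta$, every $v\in V_L^N$ is a trigonometric polynomial in $\vartheta/2$ and $\varphi/2$. Hence $v$, $\sqrt{1-t^2}\,\partial_tv=-\partial_\vartheta v$, and $\mathcal I^Nv\in V_L^N$ are bounded.

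\item For fixed $t$, the last two terms of \eqref{div} form a real polynomial in $i\partial_\varphi$, which is symmetric on the circle. Consequently, for $-1<t_0<t_1<1$,
\[
\int_{t_0}^{t_1}\!\!\int_0^{2\pi}\left(\overline v\,\mathcal I^Nu-u\,\overline{\mathcal I^Nv}\right)\mathrm d\varphi\,\mathrm dt
=\left[(b-t)(1-t^2)\int_0^{2\pi}\left(\overline v\,\partial_tu-u\,\partial_t\overline v\right)\mathrm d\varphi\right]_{t_0}^{t_1}.
\]
By admissibility, the integrand on the left is bounded and the expression in brackets is $\mathcal O\bigl(|b-t|\sqrt{1-t^2}\bigr)$. Letting $t_1\to1$ and $t_0\to b$ or $t_0\to-1$ gives the claim.\qedhere
\end{enumerate}
\end{proof}

All three expressions in Theorem~\ref{commute} are of the form $P(o)$. The identity therefore extends to the poles, where spin-weighted functions are understood as limits along meridians.

\subsection{Computation of the Slepian Functions}\label{compu}

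The matrices of $\mathcal S_R$ and $\mathcal I^N$ on $V_L^N$ have the entries
\[
K^N_{nj,n'j'}:=\langle{}_NY_{n',j'},{}_NY_{n,j}\rangle_R,\qquad
I^N_{nj,n'j'}:=\langle\mathcal I^N{}_NY_{n',j'},{}_NY_{n,j}\rangle_\Omega.
\]
Their explicit values are listed in \cite{MPS}. We do not need these values to obtain the structure on which the numerical method relies.

\begin{fol}
The matrices $K^N$ and $I^N$ commute and are block diagonal, with one block for each order $j$. Each block of $I^N$ is Hermitian and tridiagonal with nonzero entries next to the diagonal. Its spectrum is simple, and its eigenvectors are eigenvectors of the corresponding block of $K^N$.
\end{fol}

\begin{proof}
The matrices commute by Theorem~\ref{commute}, and $I^N$ is Hermitian by Lemma~\ref{two}. Entries with $j\ne j'$ vanish, because $\eth$, $\overline\eth$, and $\mathcal I^N$ preserve the form $H(t)e^{ij\varphi}$.

Fix $j$ and write $y_n:={}_NY_{n,j}$. The operator $\mathcal I^N$ differs from its counterpart for the bandlimit $n$, which preserves $V_n^N$, only by a multiple of $t$. For $n<n'\le L$, this gives
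\[
\langle\mathcal I^Ny_n,y_{n'}\rangle_\Omega=\bigl(n(n+2)-L(L+2)\bigr)\,\langle ty_n,y_{n'}\rangle_\Omega.
\]
Since $t=|o_1|^2-|o_2|^2$, Lemma~\ref{poly} shows $tV_n^N\subset V_{n+1}^N$, so the entry vanishes for $n'>n+1$. If it vanished for $n'=n+1$, multiplication by $t$ would preserve the span of the $y_k$ with $k\le n$. This is impossible, as $y_n,ty_n,t^2y_n,\dots$ are linearly independent.

An eigenvector of such a tridiagonal block is determined by its first component. The eigenspaces are thus one-dimensional, and the commuting block of $K^N$ preserves each of them.
\end{proof}

\section{Scalar, Vector, and Tensor Slepian Functions}

We pass to tensors as in \cite[Section 4]{MPS}. Let $\varepsilon^t$ and $\varepsilon^\varphi$ be the northward and eastward unit vectors, and set $\tau_0:=\xi$ and $\tau_{\pm1}:=-(\varepsilon^t\pm i\varepsilon^\varphi)/\sqrt2$. A tensor field of rank $k$ and bandlimit $L$ is a sum
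\[
\sum_{s\in\{-1,0,1\}^k}F_s\;\tau_{s_1}\otimes\dots\otimes\tau_{s_k},\qquad F_s\in V_L^{N(s)},\quad N(s):=s_1+\dots+s_k,
\]
where $V_L^N:=\{0\}$ for $|N|>L$. The tensor products are pointwise orthonormal, so the concentration operator of $R$ acts on each $F_s$ separately, as the operator $\mathcal S_R$ of spin weight $N(s)$. By Theorem~\ref{commute}, it commutes with $(F_s)_s\mapsto(\mathcal I^{N(s)}F_s)_s$. The ranks $k=0,1,2$ give the cases written out in \cite{MPS}, for $k=2$ after a constant unitary change of frame among the components of spin weight zero.

\section{Conclusions}

\subsection{Summary of the Proof}

The commutation theorem follows from two features of the function $q$. It is a Hermitian quadratic form, so $\nabla\cdot(q\nabla)$ preserves bidegrees, and with them the spin weight and the bandlimit. It vanishes over the boundary of the cap, so integration by parts leaves no boundary term. The operators $\mathcal I^N+bL(L+2)$ on $V_L^N$, for all $N$ and $L$, are restrictions of the single operator $\mathcal D$, and the factor $L(L+2)$ comes from its radial part.

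\subsection{Outlook}

The operator $\nabla\cdot(q\nabla)$ preserves the degree of homogeneous polynomials for every real quadratic form $q$, in every dimension. This suggests using it for other spherical regions of the form $\{q<0\}$, such as antipodal pairs of elliptic caps. Its numerical value there would depend on the multiplicities of its eigenvalues, which we have not examined.

\end{document}
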